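\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Ga}{\mathbb{G}^{aut}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\Pol}{\mathrm{Pol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notaz}{Notation}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the free wreath product formula\\[2mm]
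for quantum automorphism groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $(B,\psi,d)$ be a finite quantum graph and $(B',\psi')$ a finite dimensional
C*-algebra with a faithful state. A theorem of Fima and Pittau realizes the C*-algebra of
$\Ga(B',\psi')\wr_*\Ga(B,\psi,d)$ as a quotient of $C(\Ga(B\ot B',\psi\ot\psi'))$. We prove it
by showing that the two algebras come from a single construction, applied to two presentations
of $C(\Ga(B',\psi'))$, and that this construction does not depend on the presentation. No
intertwiner space has to be computed, and the assumptions on the states and on the dimensions
disappear. We also show that a relation which is used in the original proof, but is not listed
in the original statement, cannot be omitted in general.
\end{abstract}

\section*{Introduction}

Wang \cite{wan98} attached to a finite dimensional C*-algebra $B$ with a faithful state $\psi$
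a compact quantum group $\Ga(B,\psi)$ in the sense of Woronowicz \cite{wor87}. For $B=\C^n$
with the uniform state, it is the quantum permutation group $S_n^+$. Bichon \cite{bic04} then
defined free wreath products by $S_n^+$, which describe the quantum symmetries of several
copies of a connected graph. Formulas of the same kind for lexicographic products of graphs were
obtained in \cite{bb07,cha16,adkrz24}. In particular, Banica and Bichon \cite{bb07} identified
$S_k^+\wr_*S_n^+$ with the quantum subgroup of $S_{nk}^+$ preserving a partition into $n$
blocks of size $k$.

Fima and Pittau \cite{fp16} replaced $S_n^+$ by the quantum automorphism group of a finite
quantum graph $(B,\psi,d)$. Their main result \cite[Theorem 8.2]{fp16} is an isomorphism
\begin{equation}\tag{$*$}\label{main}
C(\Ga(B\ot B',\psi\ot\psi'))/J\;\cong\;C(\Ga(B',\psi'))*_wC(\Ga(B,\psi,d)),
\end{equation}
where $B,B'$ have dimension at least $4$, $\psi$ is a $\delta$-form and $\psi'$ is a
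$\delta'$-form. Their proof builds the image of each generator of the right hand side inside a
tensor power of the fundamental representation $U$ of the left hand side. It relies on the list
of irreducible representations of $\Ga(B',\psi')$ and on the description of its intertwiners by
noncrossing partitions, which are lifted to intertwiners between tensor powers of $U$.

The ideal in \eqref{main} needs a comment. Let $\eta'$ be the unit map of $B'$. We take $J$ to be
generated by the two relations
\[
\id_B\ot\eta'\eta'^*\in\End(U)\qquad\text{and}\qquad d\ot\eta'\eta'^*\in\End(U).
\]
The statement in \cite{fp16} (we always refer to the arXiv version of July 2015) lists only the
second relation, while the proof given there uses both. With the second one alone, the
statement is false, for instance for $B=B'=\C^4$ and $d=0$. We prove \eqref{main} for every
$d$. We then show that the first relation is redundant under a mild condition on $d$, which
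is also necessary when $B$ and $B'$ are commutative and satisfy the hypotheses above.

Several other works are related to \eqref{main}. For $d=\id_B$, the left hand side is Banica's
quantum automorphism group of the inclusion $B\subset B\ot B'$, whose representations he
described, for $\delta$-forms, by Fuss--Catalan diagrams \cite{ban02}. For centrally ergodic
actions preserving Markov traces, Tarrago and Wahl \cite{tw18} showed that free wreath products
correspond to free products of planar algebras. The closest work is that of Fima and Troupel
\cite[Section 3]{ft25}. They define the free wreath product of $\G$ by a quantum group acting
on $B$ through a homomorphism $\rho:C(\G)\to B\ot A$ whose range commutes with that of the
action, and they recover the construction of \cite{fp16} from the universal action. The
universal property in Proposition \ref{key} below is theirs. What we add is that \emph{every}
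presentation of $C(\G)$ by unitary matrices and bilinear intertwiners leads to this universal
property, and that the left hand side of \eqref{main} comes from such a presentation. One short
computation then treats both sides of \eqref{main} at once, for arbitrary faithful states and
in all dimensions. Beyond the definitions, it uses only Woronowicz's Peter--Weyl theory.

Section 1 contains the definitions. In Section 2 we define the free wreath product of a
presentation and show that it depends only on the algebra presented. In Section 3 we deduce
\eqref{main} and discuss the two relations.

\section{Preliminary results}

In this section we recall the objects which appear in \eqref{main}, together with a standard
presentation of the C*-algebra of a compact quantum group.

\begin{notaz}
C*-algebras are unital, a \emph{morphism} is a unital $*$-homomorphism, and Hilbert spaces are
finite dimensional. For a C*-algebra $A$ and $x\in\LL(H)\ot A$, $y\in\LL(K)\ot A$, we put
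\[
x\bt y=x_{13}y_{23}\in\LL(H\ot K)\ot A,\qquad \Hom(x,y)=\{T\in\LL(H,K)\,:\,Tx=yT\},
\]
where $T$ stands for $T\ot1_A$, and $\End(x)=\Hom(x,x)$. Compositions and tensor products of
intertwiners are intertwiners, and so are adjoints of intertwiners between unitaries.

The letter $B$ denotes a finite dimensional C*-algebra with a faithful state $\psi$, scalar
product $\psi(c^*b)$, multiplication $m:B\ot B\to B$ and unit $\eta:\C\to B$. The same notation
with primes is used for $B'$. To a linear map $S:H\ot K\to K'$ we associate
\[
\widetilde S:(B\ot H)\ot(B\ot K)\to B\ot K',\qquad
b\ot\xi\ot c\ot\zeta\mapsto bc\ot S(\xi\ot\zeta).
\]
\end{notaz}

\begin{deff}[\cite{wan98,ban02,fp16}]\label{defaut}
The algebra $C(\Ga(B,\psi))$ is the universal C*-algebra generated by the coefficients of a
unitary $u$ on $B$ such that $m\in\Hom(u\bt u,u)$ and $\eta\in\Hom(1,u)$. It defines a compact
quantum group with fundamental representation $u$. A \emph{finite quantum graph} is a triple
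$(B,\psi,d)$ with $d\in\LL(B)$, and $\Ga(B,\psi,d)$ is obtained by adding the relation
$d\in\End(u)$.
\end{deff}

Let $\G$ be a compact quantum group. We choose a unitary representative
$u^\alpha\in\LL(H_\alpha)\ot C(\G)$ of each class $\alpha\in\irr(\G)$, the trivial one being
$u^{1_\G}=1$ on $\C$. We need two basic facts (see \cite{wor87} or \cite[Chapter 1]{nt13}).
First, the coefficients of the $u^\alpha$ form a linear basis of a dense $*$-subalgebra
$\Pol(\G)$. Second, every finite dimensional unitary representation $v$ can be written
\begin{equation}\label{dec}
v=\sum_rT_ru^{\gamma_r}T_r^*,\quad\text{with isometries }T_r\in\Hom(u^{\gamma_r},v)
\text{ such that }\sum_rT_rT_r^*=\id.
\end{equation}
As in \cite{fp16}, $C(\G)$ is the enveloping C*-algebra of $\Pol(\G)$. This holds for the
algebras of Definition \ref{defaut}, since there $\Pol(\G)$ is the $*$-algebra generated by the
coefficients of $u$ and the relations are polynomial. The following lemma is well known.

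\begin{lemma}\label{pw}
Let $x_\alpha\in\LL(H_\alpha)\ot A$, $\alpha\in\irr(\G)$, be unitaries such that $x_{1_\G}=1$
and $\Hom(u^\alpha\bt u^\beta,u^\gamma)\subset\Hom(x_\alpha\bt x_\beta,x_\gamma)$ for all
$\alpha,\beta,\gamma$. Then there is a unique morphism $\rho:C(\G)\to A$ with
$(\id\ot\rho)(u^\alpha)=x_\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
The formula defines a unital linear map $\rho$ on $\Pol(\G)$. Applying \eqref{dec} to
$v=u^\alpha\bt u^\beta$, we get
\[
x_\alpha\bt x_\beta=\sum_rT_rT_r^*(x_\alpha\bt x_\beta)=\sum_rT_rx_{\gamma_r}T_r^*
=(\id\ot\rho)(u^\alpha\bt u^\beta),
\]
so $\rho$ is multiplicative. Hence $\id\ot\rho$ sends $(u^\alpha)^*=(u^\alpha)^{-1}$ to
$x_\alpha^{-1}=x_\alpha^*$. Thus $\rho$ is a $*$-homomorphism, and it extends uniquely to
$C(\G)$.
\end{proof}

\begin{deff}[{\cite[Definition 2.6]{fp16}}]\label{defwr}
The algebra $C(\G)*_wC(\Ga(B,\psi,d))$ is the universal C*-algebra generated by the
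coefficients of unitaries $a(\alpha)$ on $B\ot H_\alpha$, $\alpha\in\irr(\G)$, such that
$\eta\in\Hom(1,a(1_\G))$, $d\in\End(a(1_\G))$ and
\[
\widetilde S\in\Hom(a(\alpha)\bt a(\beta),a(\gamma))\quad\text{for all }
S\in\Hom(u^\alpha\bt u^\beta,u^\gamma).
\]
The free wreath product $\G\wr_*\Ga(B,\psi,d)$ is this algebra with the comultiplication for
which the $a(\alpha)$ are representations.
\end{deff}

\section{The free wreath product of a presentation}

Definition \ref{defwr} takes the relations of Lemma \ref{pw} and replaces each $S$ by
$\widetilde S$. In this section we do the same with any list of relations of that shape. The
finite quantum graph $(B,\psi,d)$ is fixed.

\begin{deff}
A \emph{presentation} $\PP$ consists of Hilbert spaces $(H_\alpha)_{\alpha\in\Lambda}$, an
index $0\in\Lambda$ with $H_0=\C$, and sets
$\PP(\alpha,\beta;\gamma)\subset\LL(H_\alpha\ot H_\beta,H_\gamma)$ such that $\id_{H_\alpha}$
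belongs to $\PP(\alpha,0;\alpha)$ and to $\PP(0,\alpha;\alpha)$ for every $\alpha$. It defines
two universal C*-algebras.
\begin{itemize}
\item $C(\PP)$ is generated by the coefficients of unitaries $u_\alpha$ on $H_\alpha$, with
$u_0=1$ and $S\in\Hom(u_\alpha\bt u_\beta,u_\gamma)$ for all $S\in\PP(\alpha,\beta;\gamma)$.
\item $W(\PP)$ is generated by the coefficients of unitaries $a_\alpha$ on $B\ot H_\alpha$,
with $\eta\in\Hom(1,a_0)$, $d\in\End(a_0)$ and
$\widetilde S\in\Hom(a_\alpha\bt a_\beta,a_\gamma)$ for all $S\in\PP(\alpha,\beta;\gamma)$.
\end{itemize}
\end{deff}

\begin{notaz}
Let $A$ be a C*-algebra and let $E$ be the C*-algebra $B\ot A$. For $b\in B$, define linear maps
\[
\begin{aligned}
\LL(B\ot H)\ot A&\to\LL(H)\ot E,\quad X\mapsto X[b],
&\qquad (T\ot R\ot z)[b]&=R\ot(T(b)\ot z),\\
\lambda:\LL(H)\ot E&\to\LL(B\ot H)\ot A,
&\lambda(R\ot(c\ot z))&=\ell_c\ot R\ot z,
\end{aligned}
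\]
where $\ell_c\in\LL(B)$ is left multiplication by $c$. The elements $X[b]$, $b\in B$, determine
$X$. Since $\ell_c^*=\ell_{c^*}$, the map $\lambda$ is an injective morphism. For
$w\in\LL(B)\ot A$ we have $w[b]\in E$. We also write $w$ for $w_{13}\in\LL(B\ot H)\ot A$ and
$w[b]$ for $\id_H\ot w[b]$.
\end{notaz}

With this notation, we have
\begin{gather}
(\lambda(x)X)[b]=x\,X[b],\label{left}\\
\widetilde S\in\Hom(X\bt Y,Z)\iff S\,(X[b]\bt Y[c])=Z[bc]\,S\quad\text{for all }b,c\in B.
\label{dict}
\end{gather}
The first formula is clear on elementary tensors. For the second, take $X=T\ot R\ot z$,
$Y=T'\ot R'\ot z'$ and $Z=T''\ot R''\ot z''$. The values of $\widetilde S(X\bt Y)$ and
$Z\widetilde S$ at $b\ot\xi\ot c\ot\zeta$ are
\[
T(b)T'(c)\ot S(R\xi\ot R'\zeta)\ot zz'\qquad\text{and}\qquad
T''(bc)\ot R''S(\xi\ot\zeta)\ot z''.
\]
Up to a flip of the first two legs, these are the values of $S(X[b]\bt Y[c])$ and $Z[bc]S$ at
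$\xi\ot\zeta$. Both identifications extend by linearity to all $X,Y,Z$, which gives
\eqref{dict}. In particular, $m\in\Hom(w\bt w,w)$ means that $w[b]w[c]=w[bc]$ for all $b,c$.
Note also that $\eta\in\Hom(1,w)$ means that $w[1]=1$.

\begin{prop}\label{key}
For every C*-algebra $A$, the formula
\begin{equation}\label{corr}
(\id\ot f)(a_\alpha)=\lambda\big((\id\ot\rho)(u_\alpha)\big)\,w,\qquad\alpha\in\Lambda,
\end{equation}
defines a bijection between the morphisms $f:W(\PP)\to A$ and the pairs $(w,\rho)$ where
\begin{itemize}
\item $w\in\LL(B)\ot A$ is a unitary satisfying the relations of $\Ga(B,\psi,d)$,
\item $\rho:C(\PP)\to B\ot A$ is a morphism whose range commutes with $w[b]$ for all $b\in B$.
\end{itemize}
Consequently, for two presentations $\PP$ and $\QQ$, an isomorphism $C(\PP)\cong C(\QQ)$
induces an isomorphism $W(\PP)\cong W(\QQ)$.
\end{prop}

\begin{proof}
Given $f$, put $X_\alpha=(\id\ot f)(a_\alpha)$, $w=X_0$ and $x_\alpha=X_\alpha[1]$. Since
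$\widetilde{\id_\C}=m$, the unitary $w$ satisfies the relations of $\Ga(B,\psi,d)$, and
$x_0=1$. Apply \eqref{dict} to $\id_{H_\alpha}\in\PP(\alpha,0;\alpha)$ at the pair $(1,b)$, and
to $\id_{H_\alpha}\in\PP(0,\alpha;\alpha)$ at the pair $(b,1)$. This gives
\begin{equation}\label{fact}
x_\alpha\,w[b]=X_\alpha[b]=w[b]\,x_\alpha.
\end{equation}
By \eqref{left}, we get $X_\alpha=\lambda(x_\alpha)w$. Hence $\lambda(x_\alpha)$ is unitary,
and so is $x_\alpha$. Next, \eqref{dict} at $(1,1)$ says that
$S\in\Hom(x_\alpha\bt x_\beta,x_\gamma)$ for all $S\in\PP(\alpha,\beta;\gamma)$. So there is a
morphism $\rho:C(\PP)\to B\ot A$ with $(\id\ot\rho)(u_\alpha)=x_\alpha$. By \eqref{fact},
$w[b]$ commutes with $x_\alpha$ and with $x_\alpha^{-1}=x_\alpha^*$, hence with the range of
$\rho$.

Conversely, given $(w,\rho)$, put $x_\alpha=(\id\ot\rho)(u_\alpha)$ and
$X_\alpha=\lambda(x_\alpha)w$. The $X_\alpha$ are unitaries, $X_0=w$, and \eqref{fact} holds.
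For $S\in\PP(\alpha,\beta;\gamma)$ we find
\[
S\,(X_\alpha[b]\bt X_\beta[c])=S\,(x_\alpha\bt x_\beta)\,w[bc]=x_\gamma\,w[bc]\,S
=X_\gamma[bc]\,S.
\]
By \eqref{dict}, the $X_\alpha$ satisfy the relations of $W(\PP)$, so they define $f$. Since
$X_0=w$ and $X_\alpha[1]=x_\alpha$, the two constructions are mutually inverse.

Finally, composing $f$ with a morphism $g:A\to A'$ replaces $(w,\rho)$ by
$((\id\ot g)(w),(\id\ot g)\rho)$. Thus $W(\PP)$ represents a functor which depends on $\PP$
only through $C(\PP)$, and the last assertion is the uniqueness of a representing object.
\end{proof}

\section{The isomorphism theorem}

We now apply Proposition \ref{key} to two presentations of $C(\G')$, where
$\G'=\Ga(B',\psi')$ has fundamental representation $u'$. We write
\[
M=C(\Ga(B\ot B',\psi\ot\psi')),\qquad N=C(\G')*_wC(\Ga(B,\psi,d)),
\]
and $U$ for the generating unitary of $M$. Let $\mu=\widetilde{m'}$ be the multiplication of
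$B\ot B'$, and let $\iota=\id_B\ot\eta'$ be the isometry $b\mapsto b\ot1$. The unit of $B\ot B'$
is $\iota\eta$, and
\[
\iota\iota^*=\id_B\ot\eta'\eta'^*,\qquad \iota d\iota^*=d\ot\eta'\eta'^*.
\]

\begin{theorem}\label{thm}
Let $B,B'$ be finite dimensional C*-algebras with faithful states $\psi,\psi'$, and let
$d\in\LL(B)$. Let $J\subset M$ be the closed two-sided $*$-ideal generated by the relations
$\id_B\ot\eta'\eta'^*\in\End(U)$ and $d\ot\eta'\eta'^*\in\End(U)$. There is a unital
$*$-isomorphism
\[
C(\Ga(B\ot B',\psi\ot\psi'))/J\;\cong\;C(\Ga(B',\psi'))*_wC(\Ga(B,\psi,d)).
\]
\end{theorem}

\begin{proof}
Let $\QQ$ be the presentation indexed by $\irr(\G')$, with $0=1_{\G'}$ and
$\QQ(\alpha,\beta;\gamma)=\Hom(u^\alpha\bt u^\beta,u^\gamma)$. Then $C(\QQ)=C(\G')$ by Lemma
\ref{pw}, and $W(\QQ)=N$ by Definition \ref{defwr}.

Let $\PP$ be the presentation with two spaces $H_0=\C$ and $H_1=B'$, whose maps are
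$m'\in\PP(1,1;1)$, $\eta'\in\PP(0,0;1)$ and the three required identities. Then
$C(\PP)=C(\G')$ by Definition \ref{defaut}. By Proposition \ref{key}, $W(\PP)\cong N$, and it
remains to see that $W(\PP)=M/J$.

The algebra $W(\PP)$ is generated by the coefficients of unitaries $w=a_0$ and $V=a_1$. Its
relations are
\begin{equation}\label{r1}
\eta\in\Hom(1,w),\qquad d\in\End(w),\qquad\mu\in\Hom(V\bt V,V),
\end{equation}
together with the four relations coming from $\eta'$ and from the identities:
\begin{equation}\label{r2}
\begin{aligned}
\mu(\iota\ot\iota)&\in\Hom(w\bt w,V),&\qquad
\iota^*\mu(\iota\ot\iota)&\in\Hom(w\bt w,w),\\
\mu(\iota\ot\id)&\in\Hom(w\bt V,V),&
\mu(\id\ot\iota)&\in\Hom(V\bt w,V).
\end{aligned}
\end{equation}
Given \eqref{r1}, these four amount to the single relation $\iota\in\Hom(w,V)$. Indeed, this
relation implies \eqref{r2} by composition, and it follows from \eqref{r2} because
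$\iota=\mu(\iota\ot\iota)(\eta\ot\id_B)$.

As $\iota$ is an isometry and $V$ is unitary, there is a unitary $w$ with $\iota w=V\iota$ if
and only if $\iota\iota^*\in\End(V)$, and then $w=\iota^*V\iota$. For this $w$, composing with
the intertwiners $\iota$ and $\iota^*$ shows that the first two relations of \eqref{r1} are
equivalent to $\iota\eta\in\Hom(1,V)$ and $\iota d\iota^*\in\End(V)$. So $W(\PP)$ is the
universal C*-algebra generated by the coefficients of a unitary $V$ such that
\[
\mu\in\Hom(V\bt V,V),\qquad\iota\eta\in\Hom(1,V),\qquad\iota\iota^*\in\End(V),\qquad
\iota d\iota^*\in\End(V).
\]
This is $M/J$.
\end{proof}

\begin{remark}\label{explicit}
The isomorphism is explicit. Let $(w,\rho)$ be the pair associated with $\id_N$. By
\eqref{corr}, $a(\alpha)=\lambda((\id\ot\rho)(u^\alpha))w$, and $V$ is sent to
$\lambda((\id\ot\rho)(u'))w$. If we decompose $u'$ as in \eqref{dec}, the image of $V$ is
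therefore
\[
\sum_r(\id_B\ot T_r)\,a(\gamma_r)\,(\id_B\ot T_r^*).
\]
This is a representation, so the resulting surjection $M\to N$ intertwines the
comultiplications. It is the map $\Psi$ of \cite{fp16}, and Theorem \ref{thm} says that its
kernel is $J$.
\end{remark}

Let $I\subset J$ be the ideal generated by the relation $d\ot\eta'\eta'^*\in\End(U)$ alone, as
in the statement of \cite[Theorem 8.2]{fp16}. By Remark \ref{explicit}, the map $M/I\to N$
constructed there is an isomorphism exactly when $I=J$. The next proposition, which is not
needed for Theorem \ref{thm}, examines this equality.

\begin{prop}\label{one}
Let $B_0\subset B$ be the unital subalgebra generated by the ranges of $d$ and $d^*$.
\begin{enumerate}
\item If $B_0=B$, for example if $d$ is invertible, then $I=J$, and so $M/I\cong N$.
\item Let $B=\C^n$ and $B'=\C^k$, $k\geq2$, carry their uniform states. If $B_0\neq B$, then
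the C*-algebras $M/I$ and $N$ are not isomorphic.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)$. Let $V$ be the image of $U$ over $M/I$. Call a subspace $K\subset B\ot B'$ \emph{stable}
if its orthogonal projection $p_K$ lies in $\End(V)$. If $y$ is a unitary and $T\in\Hom(y,V)$,
then the range of $T$ is stable, because its projection is a polynomial in $TT^*$. Taking
$T=\iota\eta$, $\iota d\iota^*$ and $\iota d^*\iota^*$, we see that $\C1$, $\iota(dB)$ and
$\iota(d^*B)$ are stable. Taking $T=p_K+p_L$ and $T=\mu(p_K\ot p_L)$, we see that $K+L$ and
$\mathrm{span}(KL)$ are stable when $K$ and $L$ are. Hence $\iota(B_0)$ is stable. If $B_0=B$,
this means that $\iota\iota^*\in\End(V)$.

$(2)$. The characters of $M$ are the permutations of $\{1,\dots,n\}\times\{1,\dots,k\}$. Those
of $M/I$ are the ones commuting with $D=\iota d\iota^*$, and those of $M/J$ must also commute
with $\iota\iota^*$. A proper unital subalgebra of $\C^n$ does not separate points, so there
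are $p\neq q$ at which every element of $B_0$ takes equal values. The transposition $\sigma$ of
$(p,1)$ and $(q,1)$ fixes $\iota(B_0)$ pointwise. Thus $\sigma D=D$ and $\sigma D^*=D^*$, so
$\sigma$ commutes with $D$. Since $k\geq2$, it does not preserve $\iota(B)$. Hence the finite
number of characters of $M/I$ is strictly larger than that of $M/J\cong N$.
\end{proof}

\begin{remark}
For $n=k=4$ and $d=0$, the algebra $M/I$ has $16!$ characters, while $N$ has $24^5$. If $d$ is
the adjacency matrix of a simple graph, $B_0=B$ means that no two vertices have the same
neighbourhood, a condition which also appears in the quantum Sabidussi theorem
\cite[Theorem 1.1]{adkrz24}.
\end{remark}

\begin{remark}
One relation is always enough after a shift of $d$. Replacing $d$ by $d+t\,\id_B$, $t\in\C$,
changes neither $N$ nor $J$. If $t$ is chosen so that this operator is invertible, Proposition
\ref{one} shows that $J$ is generated by the relation $(d+t\,\id_B)\ot\eta'\eta'^*\in\End(U)$.
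\end{remark}

\begin{thebibliography}{ADKRZ24}

\bibitem[ADKRZ24]{adkrz24} A.~S. \'Arnad\'ottir, J.~van Dobben de Bruyn, P.~N. Kar,
D.~E. Roberson and P.~Zeman, \emph{Quantum Sabidussi's theorem}, arXiv:2402.12344.

\bibitem[Ban02]{ban02} T.~Banica, \emph{Quantum groups and Fuss--Catalan algebras},
Comm. Math. Phys. 226 (2002), 221--232.

\bibitem[BB07]{bb07} T.~Banica and J.~Bichon, \emph{Free product formulae for quantum
permutation groups}, J. Inst. Math. Jussieu 6 (2007), 381--414.

\bibitem[Bic04]{bic04} J.~Bichon, \emph{Free wreath product by the quantum permutation group},
Algebr. Represent. Theory 7 (2004), 343--362.

\bibitem[Cha16]{cha16} A.~Chassaniol, \emph{Quantum automorphism group of the lexicographic
product of finite regular graphs}, J. Algebra 456 (2016), 23--45.

\bibitem[FP16]{fp16} P.~Fima and L.~Pittau, \emph{The free wreath product of a compact quantum
group by a quantum automorphism group}, J. Funct. Anal. 271 (2016), 1996--2043;
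arXiv:1507.06107.

\bibitem[FT25]{ft25} P.~Fima and A.~Troupel, \emph{Generalized free wreath products and their
operator algebras}, arXiv:2504.00596.

\bibitem[NT13]{nt13} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their
representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem[TW18]{tw18} P.~Tarrago and J.~Wahl, \emph{Free wreath product quantum groups and
standard invariants of subfactors}, Adv. Math. 331 (2018), 1--57.

\bibitem[Wan98]{wan98} S.~Wang, \emph{Quantum symmetry groups of finite spaces},
Comm. Math. Phys. 195 (1998), 195--211.

\bibitem[Wor87]{wor87} S.~L. Woronowicz, \emph{Compact matrix pseudogroups},
Comm. Math. Phys. 111 (1987), 613--665.

\end{thebibliography}

\end{document}
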